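# Stable biholomorphisms and proper maps between spaces of initial conditions of the Painlevé equations

Claude

*Autonomous unpublished manuscript*

What does the space of initial conditions of a Painlevé equation remember once its algebraic structure is forgotten? We show that the surface remembers the parameters of the equation, up to Bäcklund transformations. Its product with $\mathbb C^2$ remembers only its rational double points and two homology groups.

These surfaces were constructed by Okamoto [O] and fall into eight types [Sa]. For the second Painlevé equation, Saito and Umemura proved that the family of pairs $(\mathfrak X[t,c],\mathfrak D[t,c])$ is a Kuranishi family at every point [SU, Theorem (11.1)]. Since the equation trivializes the open surfaces analytically in the direction of $t$, they obtained algebraic varieties that are biholomorphic but not isomorphic. Their deformation theory was extended to the other types in [STT].

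This leaves open what happens analytically in the direction of the parameter $c$. Kodaira–Spencer classes cannot decide it, because the general open surface is Stein. The Riemann–Hilbert correspondence transfers the problem to affine cubic surfaces [PS]. For four types, Roffelsen and Stokes [RS] classify embedded models of these up to affine linear maps. For transcendental maps, Andrist asks whether even the automorphisms of the Markov-type cubics preserve the symplectic form up to sign [A, Question 1.10].

Let $U,U'$ be spaces of initial conditions of any types and with any parameters. Let $\Gamma\subset U$ be the union of the compact curves, which contract to rational double points. We prove the following.

- For $k\ge2$, the manifolds $U\times\mathbb C^k$ are classified up to biholomorphism by $b_2(U)$, the Dynkin type of $\Gamma$, and $H_1(U\setminus\Gamma,\mathbb Z)$ (Theorem (4.3)). Thus a whole equisingular stratum of the Kuranishi family gives a single complex manifold, and different Painlevé equations may give the same one.
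- One factor $\mathbb C$ suffices if $U,U'$ have no compact curves and the same type, other than that of $P_{VI}$ (Theorem (5.2)). In particular, the three-dimensional phase spaces of $P_{II}(\alpha)$, $\alpha\notin\frac12+\mathbb Z$, are all biholomorphic.
- Every proper holomorphic map between the contracted surfaces preserves the symplectic form up to a constant and is unramified outside the rational double points (Theorem (7.2)). Consequently $U$ and $U'$ are biholomorphic exactly when they have the same type and their parameters are related by a Bäcklund transformation.

For the family of [SU] this settles every $k\ge0$ (§8). For $k=1$ and the other types, the cases not covered above remain open.

The fibre product in §4 is the device of Danielewski [Da] and Fieseler [Fi], and §5 uses affine modifications as in [KZ]. The normal form in §2 is in the spirit of [U] and [LTT]. In §6 we adapt Gromov's non-squeezing argument [Gr]. The use of Gromov compactness to spread one special Lagrangian torus over a surface appears, for Ricci-flat metrics, in [CJL].

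## §1. Spaces of initial conditions.

The types are $D_4$ ($P_{VI}$), $D_5$ ($P_V$), $D_6,D_7,D_8$ ($P_{III}$), $E_6$ ($P_{IV}$), $E_7$ ($P_{II}$) and $E_8$ ($P_I$). In each case $U=S\setminus D$, where $S$ is a smooth projective rational surface. It carries a 2-form $\omega$ with divisor $-Y$, where $Y$ has support $D$ and the configuration of the Kodaira fibre of the given affine type.

The lattice $Q=H_2(U,\mathbb Z)$ is the orthogonal complement of the components of $D$ in $H_2(S,\mathbb Z)$. It is negative semidefinite with radical $\mathbb Z\delta$, where $\delta=[Y]$.

| type | $D_4$ | $D_5$ | $D_6$ | $D_7$ | $D_8$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|---|
| $Q/\mathbb Z\delta$ | $D_4$ | $A_3$ | $2A_1$ | $\langle-4\rangle$ | $0$ | $A_2$ | $A_1$ | $0$ |

We normalize $\int_\delta\omega=1$. The parameter of the equation is the period map $a:Q\to\mathbb C$ of $\omega$. We use the following facts from [O], [Sa], [SaT], [STT] and [ST].

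**(1.1)** By the Painlevé property, $U=U(t,a)$ does not depend on the time $t$, up to biholomorphism.

**(1.2)** Let $\widetilde W$ be the group of isometries of $Q$ fixing $\delta$. This is the affine Weyl group extended by all diagram automorphisms; for type $D_7$ it acts on the single parameter by $a_1\mapsto\pm a_1+\mathbb Z$. Each $w\in\widetilde W$ is realized by a Bäcklund transformation $U(t,a)\simeq U(t',wa)$.

**(1.3)** The irreducible compact curves of $U$ are $(-2)$-curves. Their classes form a basis of the finite root system $\{\alpha\in Q\mid\alpha^2=-2,\ a(\alpha)=0\}$. We write $\Gamma$ for their union and $U\to\bar U$ for its contraction.

**(1.4)** Regular algebraic functions on $U$ are constant. The surface $U$ is simply connected, except for type $D_8$, where $H_1(U,\mathbb Z)=\mathbb Z/2$.

We also need the standard coordinates for four of the types ([MMT], [Sa], [KNY]). There is a map $q:U\to\mathbb P^1$ and a finite set $\Sigma$ over whose complement $U$ is the cotangent bundle, with fibre coordinate $p$. To each $b\in\Sigma$ belong two meromorphic 1-forms $\varphi_b^-,\varphi_b^+$. Their coefficients of $dq$ are as follows, where the $a_i,a_i'$ are the periods of the simple roots.

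$$
\begin{array}{ll}
D_4:& 0:(0,\frac{a_4}{q}),\quad 1:(0,\frac{a_3}{q-1}),\quad t:(0,\frac{a_0}{q-t}),\quad \infty:(-\frac{a_2}{q},-\frac{a_1+a_2}{q});\\[3pt]
D_5:& 0:(0,\frac{a_1}{q}),\quad 1:(0,\frac{a_3}{q-1}),\quad \infty:(-\frac{a_2}{q},-t-\frac{a_0}{q});\\[3pt]
E_6:& 0:(0,\frac{a_1}{q}),\quad \infty:(-\frac{a_2}{q},\,q+t-\frac{a_0}{q});\\[3pt]
D_6:& 0:(0,-\frac{t}{q^2}+\frac{1-a_1-a_1'}{q}),\quad \infty:(-\frac{a_1}{q},\,1-\frac{a_1'}{q}).
\end{array}\tag{1.5}
$$

Let $u$ be a local coordinate at $b$. If $\varphi_b^+-\varphi_b^-$ has a pole at $b$, then over a disc about $b$ the surface is the union of two charts $(u,z^\pm)$ defined by $p\,dq=\varphi_b^\pm+z^\pm du$. The fibre consists of two disjoint lines.

Otherwise we call $b$ *resonant*. Both forms then have polar part $\theta\,du/u$, and over the disc $U$ is the minimal resolution of $uz=(y-\theta)^2$, where $p\,dq=y\,du/u$. This fibre is connected and contains a $(-2)$-curve.

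## §2. A neighbourhood of the divisor $D$.

Let $m$ be the largest multiplicity in $Y$. It is $2$ for the types $D_r$, and $3,4,6$ for $E_6,E_7,E_8$.

**Lemma (2.1).** *There are a smooth surface $V$, a compact curve $C\subset V$, and a cyclic unramified covering $\pi$ of a punctured neighbourhood of $D$ by $V\setminus C$, meromorphic along $C$, with the following properties.*

**(i)** *$C$ is either an elliptic curve, in which case we put $n=0$, or a cycle of $n\ge2$ rational curves, in which case $m=2$.*

**(ii)** *$\mathcal O(C)|_C$ is trivial, and $\pi^*\omega$ has divisor $-mC$.*

**(iii)** *The periods of $\pi^*\omega$ on $V\setminus C$ are integers. They vanish on cycles that bound in $V$, and do not vanish on cycles homologous to $C$ in $V$.*

**Proof.** Contract the components of $D$ of multiplicity less than $m$. What remains is a chain $D_0$ of rational curves. At each singular point of the contracted surface, the pair is $(\mathbb C^2,\{s=0\})/\mu_e$, with $\mu_e$ acting faithfully on $s$. The orders $e$ are $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$.

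The Cartier divisor $mD_0$ has degree zero on every component of $D_0$. By the exponential sequence, its line bundle has an $m$-th root $M$ on a regular neighbourhood of $D_0$. Let $V$ be the normalization of the corresponding cyclic covering. Over each singular point it is a disjoint union of copies of $\mathbb C^2$, so $V$ is smooth.

The reduced preimage $C$ of $D_0$ is elliptic if $D_0$ is irreducible, by the Hurwitz formula. For type $D_r$ with $r>4$, it is a cycle of $2(r-4)$ curves. The bundle $\mathcal O(C)$ is the pull-back of $M$, and $M|_{D_0}$ is trivial. This proves (i) and (ii).

A cycle in $V\setminus C$ maps to the radical $\mathbb Z\delta$, since it can be pushed to infinity. Both $\delta$ and $C$ have non-zero image in the rational homology of the contracted projective surface. This proves (iii). ∎

Shrink $V$ so that it retracts onto $C$. Take an infinite cyclic covering of $V$, with generator $\gamma$, on which the preimage $\widetilde C$ of $C$ is as follows. For $n=0$ it is $\mathbb C^*$, with $\gamma(x)=\kappa x$ and $|\kappa|>1$. For $n>0$ it is an infinite chain $\bigcup C_j$, with $\gamma(C_j)=C_{j+n}$.

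**Lemma (2.2).** *Near any given compact part of $\widetilde C$ there are a holomorphic function $s$ with divisor $\widetilde C$ and a meromorphic function $x$, forming coordinates off $\widetilde C$, with the following property. Put $\xi=\log x$. For some non-zero integer $\nu$ and some function $w=w(s)$ with a pole of order $m-1$, we have*
$$\Omega:=\frac{\pi^*\omega}{\nu}=(1+O(s))\frac{d\xi\wedge dw}{2\pi i},$$
*and near $|x|=1$*
$$\gamma(\xi,w)=(\xi+P_1,\ w+1)+O(w^{-2}),\qquad P_1=\beta(s)-n\log s .$$
*Here $\beta$ is a polynomial, and $\operatorname{Re}\beta(0)>0$ if $n=0$.*

**Proof.** Put $N=3m$. We first arrange that, for polynomials $\beta$ and $\sigma(s)=s+\cdots$,
$$s\circ\gamma=\sigma(s)+O(s^N),\qquad x\circ\gamma=x\,s^{-n}\exp\bigl(\beta(s)+O(s^N)\bigr).\tag{2.3}$$

Let $n=0$. The Stein curve $\widetilde C$ has a holomorphic tubular neighbourhood. This gives coordinates $(x,s)$, and by (2.1)(ii) we may assume $s\circ\gamma=s+O(s^2)$. Laurent expansion shows that every $b\in\mathcal O(\mathbb C^*)$ is a constant plus $f(\kappa x)-f(x)$ for some $f\in\mathcal O(\mathbb C^*)$. Thus successive substitutions $s\mapsto s-s^jf(x)$, followed by substitutions $x\mapsto x\exp(-s^jf(x))$, give (2.3).

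Let $n>0$. A finite subchain of $\widetilde C$ resolves a rational double point, so line bundles of degree zero on its components are trivial near it. Hence near a long subchain there are functions $s$ and $x$ with divisors $\sum C_j$ and $-\sum jC_j$. The function $xs^j$ is a coordinate on $C_j$, and $(x,s)$ identifies a neighbourhood of the subchain with its toric model.

A holomorphic function near the subchain is constant on it. By repeatedly subtracting this constant and dividing by $s$, we see that near the middle components it is a polynomial in $s$ modulo $s^N$. Applying this to $(s\circ\gamma)/s$ and $s^n(x\circ\gamma)/x$ gives (2.3). The equality $\sigma'(0)=1$ again follows from (2.1)(ii).

Now write $\pi^*\omega=\Phi\,d\xi\wedge ds/s^m$. The unit $\Phi$ is constant on $\widetilde C$. For $n=0$, this holds because the residue of $s^{m-1}\pi^*\omega$ descends to $C$. The form
$$\eta=\Bigl(\oint_{|x|=1}\Phi\,d\xi\Bigr)\frac{ds}{s^m}$$
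has no residue by (2.1)(iii), since the torus $|x|=1$, $|s|=\varepsilon$ bounds in $V$. So $\eta=dw$, and $\pi^*\omega=(1+O(s))\,d\xi\wedge dw/2\pi i$.

The invariance of $\pi^*\omega$ and (2.3) give $\sigma^*\eta-\eta=O(s^{N-m-1})\,ds$. Hence $w\circ\gamma=w+\nu+O(w^{-2})$ for a constant $\nu$.

For large $w_0$, consider the cylinder
$$w=w_0+\nu\theta,\qquad \xi=i\phi+\theta P_1(w_0)\qquad(0\le\theta\le1,\ \phi\in\mathbb R/2\pi\mathbb Z).$$
After a correction of size $O(w_0^{-2})$, it closes up to a cycle in $V\setminus C$. This cycle runs once along each component of $C$, so it is homologous to $\pm C$ in $V$. Its period is $\pm\nu+o(1)$. By (2.1)(iii), $\nu$ is a non-zero integer. Finally replace $w$ by $w/\nu$. ∎

## §3. A plurisubharmonic function.

We regard $w$ as a local coordinate on the punctured $s$-disc. For a point $h$ of this disc, $h$ also denotes its $w$-coordinate, and $L=\log|h|$. The letters $c_i$ denote positive constants.

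**Proposition (3.1).** *After shrinking $V$, there is a smooth torus bundle $h:V\setminus C\to\{|h|>r_0\}$, with $h-w=O(1)$ on a fundamental domain of $\gamma$, having the following properties.*

**(i)** *Over each small sector there are smooth coordinates $Z\in\mathbb C^2/(2\pi i\mathbb Z)^2$ in which the fibres are the tori $\operatorname{Re}Z=\mathrm{const}$. The complex structure differs from the standard one by $O(|h|^{-3/2})$, and $\Omega$ differs from $dZ_1\wedge dZ_2/4\pi^2$ by $o(1)$. The same holds for all derivatives.*

**(ii)** *The function $\rho=|h|^2$ is $f(\operatorname{Re}Z)$, where $df=O(|h|)$ and $c_1L^{-2}\le\operatorname{Hess}f\le c_2$.*

**(iii)** *$\rho$ is strictly plurisubharmonic. In the coordinates $(\xi,w)$, the eigenvalues of its Levi form lie between $c_3L^{-4}$ and $c_4L^2$.*

**Proof.** Put $P=P_1-\frac12\,dP_1/dw$, and let $G$ be a local primitive of $P\,dw$. Then
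$$G(w+1)-G(w)=P_1+O(w^{-2}).$$
Put $\ell=\operatorname{Re}P$. For $n=0$ it has a positive limit, and for $n>0$ it equals $n\log|w|+O(1)$. In both cases $\operatorname{Im}P$ is bounded on sectors and $wP'/\ell\to0$.

Consider the model map $\gamma_0(\xi,w)=(\xi+G(w+1)-G(w),\,w+1)$. It glues together the two ends of the region
$$(\xi,w)=\bigl(i\phi+G(h+\theta)-G(h),\ h+\theta\bigr),\qquad0\le\theta\le1 .$$
The functions $\theta$ and $h$ are well defined on this region, because $\ell$ is single-valued and positive. The glued manifold is a torus bundle with projection $h$.

Near $\theta=1$ we have $\gamma\gamma_0^{-1}=\mathrm{id}+O(w^{-2})$. Cut off the error in a strip of fixed width in $\operatorname{Re}\xi$. For large $|w|$, this gives a diffeomorphism onto the region between $\{|x|=1\}$ and its image under $\gamma$. It respects the gluings, so it identifies the model with $V\setminus C$ near $C$. By the Cauchy estimates, it differs from the identity by $O(w^{-2})$ with all derivatives.

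On the model put $Z=(-2\pi iw,\ G(w)-\xi)$, so that
$$\operatorname{Re}Z=(2\pi\operatorname{Im}h,\ \operatorname{Re}G(h)).$$
The derivatives of this change of coordinates and of its inverse are $O(L)$. This proves (i).

Move along a straight line of unit speed in the plane of $\operatorname{Re}Z$. Then $\operatorname{Im}\dot h$ and $\operatorname{Re}(P\dot h)$ are constant. It follows that $c_5/L\le|\dot h|\le c_6$, that $\ddot h$ is real, and that $\ell\ddot h=-\operatorname{Re}(P'\dot h^2)$. Therefore
$$\ddot\rho=2|\dot h|^2+2\ddot h\operatorname{Re}h=2|\dot h|^2(1+o(1)),$$
which proves (ii).

Passing from the standard complex structure to the true one changes $dd^c\rho$ by $O(|h|^{-1/2})$. This is negligible compared with $L^{-2}$, and (iii) follows. ∎

**Corollary (3.2).** *On a punctured neighbourhood of $D$ there is a strictly plurisubharmonic function $\psi$ tending to $+\infty$ at $D$. In local coordinates of $S$, its Levi form and the inverse of that form are bounded by a negative power of the distance to $D$. The surface $\bar U$ is Stein.*

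**Proof.** Sum $\rho$ over the sheets of $\pi$. The bounds follow from (3.1)(iii), since $\pi$ and the Jacobian matrix of $(\xi,w)$ are meromorphic along $C$ and non-degenerate off $C$. Thus $U$ is 1-convex, and $\bar U$ is Stein by [G2]. ∎

## §4. Products with $\mathbb C^2$.

Let $B$ be a Riemann surface, not necessarily Hausdorff. Let $N$ be a line bundle on $B$, regarded as a bundle of additive groups. Suppose that $U$ and $U'$ map to $B$, and that $N$ acts holomorphically on both over $B$.

We call $U'$ an *$N$-twist* of $U$ if there are an open covering $\{B_i\}$ and equivariant biholomorphisms $\phi_i:U|_{B_i}\to U'|_{B_i}$ over $B_i$, such that the maps $\phi_j^{-1}\phi_i$ are given by a cocycle of sections $\tau_{ij}$ of $N$.

We also allow $B$ to be the quotient of a Riemann surface by an étale equivalence relation. Coverings are then étale coverings, and bundles on $B$ are given by descent data. Their pull-backs to $U$ are ordinary bundles.

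**Lemma (4.1).** *Suppose that $U'$ is an $N$-twist of $U$, and that the pull-backs of $N$ have degree zero on all compact curves of $U$ and $U'$. Then $U\times\mathbb C^2$ and $U'\times\mathbb C^2$ are biholomorphic.*

**Proof.** Glue the $N|_{B_i}$ by $n_j=n_i+\tau_{ij}$ to obtain an $N$-torsor $\mathcal T$. The maps $(x,n_i)\mapsto(\phi_i(n_i\cdot x),n_i)$ agree on overlaps and give
$$U\times_B\mathcal T\simeq U'\times_B\mathcal T\quad\text{over }B.$$

Since the singularities of $\bar U$ are rational, the pull-back $N_U$ descends to $\bar U$, and $H^1(U,N_U)=0$ by (3.2). So $U\times_B\mathcal T$ is the total space of $N_U$. The total space of the pull-back of $N^{-1}$ to this threefold is therefore that of $N_U\oplus N_U^{-1}$.

The Stein surface $\bar U$ has the homotopy type of a 2-complex. On it, this rank two bundle has trivial determinant and is therefore topologically trivial. It is holomorphically trivial by the Oka–Grauert principle [G1]. Hence our fourfold is $U\times\mathbb C^2$. By symmetry it is also $U'\times\mathbb C^2$. ∎

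**Lemma (4.2).** *All the surfaces $U$ of types $D_7$ and $E_7$ with $\Gamma=\emptyset$ are torsors under $\Omega_B^1$ over one and the same $B$.*

**Proof.** Each has an algebraic fibration over $\mathbb P^1$ whose fibres are reduced affine lines, with two exceptions. The fibre over $0$ consists of two disjoint reduced lines, and the fibre over $\infty$ is a double line.

For $E_7$, take the function $z_1$ of [SU, Theorem (5.21)]. In the other two charts it equals
$$y_3(c-y_3z_3)\qquad\text{and}\qquad-2y_{12}^{-2}-t-(c+1)y_{12}-y_{12}^2z_{12},$$
and $c\ne0$. For $D_7$, take the standard ruling of $S$ [Sa]. Its section in $D$ is an inner member of the chain of four double components. Its two singular fibres have multiplicities $(1,1,1,1,1)$ and $(1,1,2,2,2)$. The components outside $D$ are the two ends of the first fibre and one double component of the second.

Near $\infty$, make the base change $u=s^2$ and normalize. The resulting double covering is étale, and its central fibre splits into two reduced lines. Removing either of them leaves a smooth fibration by affine lines, which is an $\mathbb A^1$-bundle.

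Thus $U$ is an $\mathbb A^1$-bundle over the space $B$ obtained from $\mathbb P^1$ as follows. Double the point $0$, and use at $\infty$ the $s$-disc with the identification $s\sim-s$ for $s\ne0$. The algebraic symplectic form identifies the bundle of translations with $\Omega_B^1$. ∎

**Theorem (4.3).** *Let $U,U'$ be spaces of initial conditions of any types and with any parameters, and let $k\ge2$. Then $U\times\mathbb C^k$ and $U'\times\mathbb C^k$ are biholomorphic if and only if*

**(i)** *$b_2(U)=b_2(U')$,*

**(ii)** *$\Gamma$ and $\Gamma'$ have the same Dynkin type, and*

**(iii)** *$H_1(U\setminus\Gamma,\mathbb Z)\simeq H_1(U'\setminus\Gamma',\mathbb Z)$.*

*Equivalently, either $U,U'$ have the same type and satisfy* (ii), *or $\Gamma=\Gamma'=\emptyset$ and the pair of types is $\{D_6,E_6\}$ or $\{D_7,E_7\}$.*

**Proof.** The union of the compact curves of $U\times\mathbb C^k$ is $\Gamma\times\mathbb C^k$. So (i)–(iii) are necessary, for every $k\ge0$.

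Suppose they hold and the types differ. By (i), the pair of types is $\{D_8,E_8\}$, $\{D_7,E_7\}$ or $\{D_6,E_6\}$. The first is excluded by (1.4). In the second, $\Gamma=\emptyset$, because the lattice $Q$ of type $D_7$ has no roots. In the third, $\Gamma$ is empty or of type $A_1$. For $A_1$, the group $H_1(U\setminus\Gamma,\mathbb Z)=\mathbb Z/(\Gamma\cdot Q)$ is $\mathbb Z/2$ for $D_6$ and $0$ for $E_6$, so this case is excluded.

It remains to construct a biholomorphism, for $k=2$, under the last condition of the theorem.

The root system in (1.3) is conjugate under the affine Weyl group to one generated by simple roots. In each of the diagrams $D_4^{(1)}$, $A_3^{(1)}$, $A_2^{(1)}$, $A_1^{(1)}$ and $2A_1^{(1)}$, two subdiagrams of the same finite Dynkin type are conjugate under $\widetilde W$. Indeed, diagram automorphisms suffice except for the central and outer nodes of $D_4^{(1)}$, and these are conjugate under the Weyl group. By (1.1) and (1.2), when the types agree we may therefore assume that $t=t'$ and that $\Gamma,\Gamma'$ correspond to the same subdiagram, which we are free to choose.

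*Case 1: $\Gamma$ has $b_2(U)-1$ components.* The equations $a|_\Gamma=0$ and $a(\delta)=1$ determine $a$, so $U=U'$. This includes the types $D_8$ and $E_8$.

*Case 2: the types belong to $\{D_7,E_7\}$ and $\Gamma=\emptyset$.* Any two $\Omega_B^1$-torsors are twists of each other, so (4.2) and (4.1) apply.

The remaining surfaces are in (1.5). They will have the same set $\Sigma$ and the same resonant points. Let $B$ be $\mathbb P^1$ with each non-resonant point $b\in\Sigma$ replaced by two points $b^\pm$.

*Case 3: $\Gamma=\emptyset$, or $\Gamma$ has type $rA_1$ in a surface of type $D_4$, $D_5$ or $E_6$.* This includes the pair $\{D_6,E_6\}$, for which $\Sigma=\{0,\infty\}$. Choose the subdiagram so that all components of $\Gamma$ lie in resonant fibres. The bundle $N=\Omega_B^1$ acts by translation of $p\,dq$. At a resonant point, $\sigma\,du$ acts by
$$(y,z)\mapsto\bigl(y+u\sigma,\ z+2\sigma(y-\theta)+u\sigma^2\bigr),$$
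and this action lifts to the resolution.

Identify $U$ with $U'$ by the identity off $\Sigma$. Near $b^\pm$ use translation by $\varphi_b'^\pm-\varphi_b^\pm$, and near a resonant point use translation by $(\theta'-\theta)\,du/u$. This exhibits $U'$ as an $N$-twist of $U$. The compact curves lie in fibres, so (4.1) applies.

*Case 4: $\Gamma$ is $A_2$ or $A_3$ in type $D_4$, $A_2$ in type $D_5$, or $A_1$ in type $D_6$.* Choose the subdiagram so that $\Gamma$ consists of the section $p=0$ and curves in resonant fibres. Thus $a_2=0$ for $D_4$ and $D_5$, and $a_1=0$ for $D_6$. All the $\varphi_b^-$ then vanish.

At a non-resonant point, $\varphi_b^+$ and $\varphi_b'^+$ have the same pole order $m_b$. Let
$$N=\mathcal O_B\Bigl(-\sum m_b\,b^+\Bigr)\subset\mathcal O_B$$
act by $\tau\cdot p=e^\tau p$. In the chart at $b^+$ this reads
$$z^+\mapsto e^\tau z^++(e^\tau-1)\varphi_b^+/du,$$
which is holomorphic. At a resonant point it reads $(y,z)\mapsto(e^\tau y,e^{2\tau}z)$.

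Multiplication of $p$ by the unit $\varphi_b'^+/\varphi_b^+$ identifies $U$ with $U'$ near $b^+$. The logarithm of this unit is a section of $N$ on the punctured disc. Elsewhere use the identity. So $U'$ is an $N$-twist of $U$. The compact curves avoid the fibres over the points $b^+$, and (4.1) applies again.

These four cases exhaust the subdiagrams. ∎

## §5. Products with $\mathbb C$.

This section uses the Riemann–Hilbert correspondence in the following form. The equations are from [PS], and the identification with the spaces of initial conditions is in [P], [PT1], [PT2] and [PT3].

**(5.1)** If $\Gamma=\emptyset$ and the type is one of those below, then $U$ is biholomorphic to a smooth surface $M=\{(xy-e)z=g(x,y)\}\subset\mathbb C^3$. After scaling the coordinates:

- For $E_7,E_6,D_5$, we have $e=1$, and $g$ has respectively $2,3,4$ zeros on $xy=1$, counted with multiplicity.
- For $D_6$, we have $e=0$ and $g=x^2+y^2+\alpha_1x+\alpha_2y+\alpha_3$, with $\alpha_3\ne0$.
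- For $D_7$, we have $e=0$ and $g=\alpha x^2+y^2+x+y$, with $\alpha\ne0$.

**Theorem (5.2).** *If $U$ and $U'$ have the same type, different from $D_4$, and contain no compact curves, then $U\times\mathbb C$ and $U'\times\mathbb C$ are biholomorphic.*

**Proof.** The types $D_8$ and $E_8$ have no parameter, so we may use (5.1). Put $f=xy-e$. Then
$$M\times\mathbb C=\{(x,y,\zeta,z,w)\mid fz=g,\ fw=\zeta\}.$$
Consider the ideal $I=(f,g,\zeta)$ on the space $\mathbb C^3$ of $(x,y,\zeta)$, and the corresponding ideal $I'$ for $M'$.

Suppose that a holomorphic automorphism $\Phi$ of $\mathbb C^3$ satisfies $f\circ\Phi=f$ and $\Phi^*I'=I$. By Cartan's Theorem B, $g'\circ\Phi$ and $\zeta\circ\Phi$ are combinations of $f,g,\zeta$ with entire coefficients. Dividing by $f$, we see that $\Phi$ lifts to a holomorphic map $M\times\mathbb C\to M'\times\mathbb C$. The inverse of $\Phi$ lifts too, and the lifts are mutually inverse on the dense set $f\ne0$. It therefore suffices to find $\Phi$.

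A multiple zero of $g$ at a smooth point of the curve $f=0$ would give a singular point of $M$. So $I$ defines reduced points $(P_j,0)$, $1\le j\le r$, with $P_j\ne0$. For $D_7$ there is in addition a scheme of length two at the origin, independent of $\alpha$.

We can number the points so that $P_j$ and $P_j'$ lie on the same component of $f=0$. Then $P_j'=(e^{\lambda_j}x_j,e^{-\lambda_j}y_j)$ for some $\lambda_j$, where $P_j=(x_j,y_j)$. Choose polynomials $h,h'$, vanishing to second order at the origin, with $h(P_j)=h'(P_j')=j$. Choose a polynomial $\lambda$ with $\lambda(0)=0$ and $\lambda(j)=\lambda_j$. Let $\Phi$ be the composite, in this order, of
$$\zeta\mapsto\zeta+h(x,y),\qquad(x,y)\mapsto(e^{\lambda(\zeta)}x,\,e^{-\lambda(\zeta)}y),\qquad\zeta\mapsto\zeta-h'(x,y).$$
It preserves $f$, sends $(P_j,0)$ to $(P_j',0)$, and is tangent to the identity at the origin. Hence $\Phi^*I'=I$. ∎

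## §6. Special Lagrangian tori.

We now turn to the surfaces without an extra factor. Let $\Omega$ be a nowhere vanishing holomorphic 2-form on a complex surface, and let $\varphi$ be a smooth strictly plurisubharmonic function. An immersed real surface is *$\varphi$-special* if $dd^c\varphi$ and $\operatorname{Im}\Omega$ vanish on it. We orient it by $\operatorname{Re}\Omega$ and call $\int\operatorname{Re}\Omega=\int|\Omega|$ its *area*.

After a pointwise rescaling of $dd^c\varphi$, the forms $dd^c\varphi$, $\operatorname{Re}\Omega$, $\operatorname{Im}\Omega$ are a hyperkähler triple on each tangent space. So the special surfaces are the immersed holomorphic curves of an almost complex structure $J_\varphi$ compatible with the symplectic form $\operatorname{Re}\Omega$. Moreover $c_1(J_\varphi)=0$.

**Lemma (6.1).** *Let $\Omega=f\,dz_1\wedge dz_2$ and $\varphi$ be defined near the closure of the ball $\Delta=\{|z|<r\}$. Suppose that the ratio of the eigenvalues of the Levi form of $\varphi$ is at most $K$.*

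**(i)** *If $M/2\le|f|\le2M$, then a special surface properly immersed in $\Delta$ and passing through $0$ has area at least $Mr^2/8K$.*

**(ii)** *If every point of $\Delta$ lies on a properly immersed special surface of area at most $A$, then $|f(0)|\le3200\,KA/r^2$.*

**Proof.** On a plane that is Lagrangian for $dd^c\varphi$, the density $|dz_1\wedge dz_2|$ is at least $K^{-1/2}$ times the Euclidean area element. Let $\alpha(r')$ be the Euclidean area of the surface inside $|z|<r'$, and let $l(r')$ be the length of its boundary. For almost all $r'$ we have $l\le\alpha'$, and the boundary curves bound cones of total area at most $l^2/4$.

Stokes' theorem gives $\frac M2K^{-1/2}\alpha\le\frac M2l^2$. Hence $(\sqrt\alpha)'\ge K^{-1/4}/2$, so that $\alpha(r)\ge K^{-1/2}r^2/4$. This proves (i).

For (ii), let $z_0$ maximize $(r-|z|)^2|f(z)|$. Put $M=|f(z_0)|$ and $r_1=(r-|z_0|)/2$. On the ball of radius $r_1$ about $z_0$ we have $|f|\le4M$. By the Schwarz lemma, $|f-f(z_0)|\le M/2$ on the ball of radius $r_1/10$. Apply (i) there, and use $4Mr_1^2\ge r^2|f(0)|$. ∎

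The next lemma is McLean's theorem in the form we need ([Mc]; see [J, §2.3]).

**Lemma (6.2).** *Let $T$ be an embedded $\varphi$-special torus. Let $\alpha,\beta$ be closed real 2-forms with zero integral over $T$, sufficiently close in $C^\infty$ to $dd^c\varphi,\operatorname{Im}\Omega$ near $T$. Then every point of a fixed neighbourhood of $T$ lies on an embedded torus, close to $T$, on which $\alpha$ and $\beta$ vanish.*

**Proof.** Pull back $\alpha,\beta$ to $T$ by a small normal displacement $v$. This gives a pair of 2-forms with zero integrals. In terms of $\eta=\iota_vdd^c\varphi|_T$, the linearization is $\eta\mapsto(d\eta,\pm d(\chi*\eta))$ for a positive function $\chi$. By Hodge theory it is surjective in Hölder spaces, and its kernel has dimension $b_1(T)=2$.

A non-zero element of the kernel is locally $df$ with $\operatorname{div}(\chi\nabla f)=0$. Its zeros are therefore isolated and of negative index. As $T$ is a torus, there are none. So the kernel maps isomorphically to each normal plane, and the implicit function theorem gives the assertion. ∎

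We return to $V\setminus C$ and the function $\rho$ of §3. By $\widetilde\max$ we denote a regularized maximum. It preserves smoothness and strict plurisubharmonicity, and it equals the ordinary maximum where the arguments differ by at least $1$.

**Lemma (6.3).** *Given $A$ and a large $R$, there is $R'>R$ with the following property. A compact connected immersed surface that meets $\{\rho\le R\}$ and $\{\rho\ge R'\}$, and is $\rho$-special between them, has $\int|\Omega|>A$.*

**Proof.** Use balls of a fixed small radius in the coordinates $(\xi,w)$. The variation of $|h|$ on such a ball is bounded. By (3.1)(iii) and (6.1)(i), each ball centred on the surface contributes area at least $c_7L^{-6}$. So crossing from $|h|=r$ to $|h|=2r$ costs at least $c_8r(\log r)^{-6}$, which tends to infinity. ∎

**Lemma (6.4).** *For every $R$ there is a strictly plurisubharmonic function $\rho_1$, equal to $\rho$ outside a compact subset of $\{\rho>R\}$, which admits an embedded special torus of area at most $2$ in $\{\rho>R\}$.*

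**Proof.** Take a distant point $h_0$, put $L=\log|h_0|$, and translate $v=\operatorname{Re}Z$ so that $v=0$ over $h_0$. On the disc $|v|\le L^2$ we have $h-h_0=O(L^2)$.

Let $\lambda$ be the affine function tangent to $f$ at $0$, and put $\varepsilon=c_1/(16L^2)$. By (3.1)(ii), $f\ge\lambda+4\varepsilon|v|^2$ on the disc, and $f\le\lambda+c_2$ for $|v|\le1$. Put
$$f_1=\lambda+c_2+1+\varepsilon|v|^2 .$$
By (3.1)(i) we have $dd^c\lambda=O(|h_0|^{-1/2})$, and $f_1$ is strictly plurisubharmonic over the disc for large $h_0$. The function $\rho_1=\widetilde\max(f,f_1)$ equals $f$ near $|v|=L^2$, so it extends by $\rho$. It equals $f_1$ for $|v|\le1$.

On the fixed manifold $\{|v|\le1\}$, the pair $(\varepsilon^{-1}dd^c\rho_1,\Omega)$ converges in $C^\infty$ to the standard pair $(dd^c|v|^2,\ dZ_1\wedge dZ_2/4\pi^2)$ as $h_0\to\infty$. For the limit pair, $\{v=0\}$ is a special torus of area $1$. The periods of $\Omega$ are real by (2.1)(iii), so (6.2) applies. ∎

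**Proposition (6.5).** *Let $E$ be a connected finite unramified covering of $\{\rho>R_0\}$. There are constants $A$ and $R_1$ with the following property. Let $\varphi$ be strictly plurisubharmonic on $E$, equal to $\rho$ on $\{\rho\le R_1\}$, and equal to an increasing affine function of $\rho$ near infinity. Then every point of $\{\rho>R_1\}$ lies on an embedded $\varphi$-special torus of area at most $A$.*

**Proof.** Let $A$ be twice the degree of the covering. By (6.3), choose $R_1>R>R_0$ so that no surface of area at most $A$ crosses $\{R\le\rho\le R_1\}$ in the sense of that lemma. Take $\rho_1$ from (6.4), with the modification in $\{\rho>R_1\}$, and put $\varphi_\tau=(1-\tau)\rho_1+\tau\varphi$.

Let $\mathcal G$ be the set of $(\tau,z)\in[0,1]\times\{\rho>R_1\}$ such that $z$ lies on an embedded $\varphi_\tau$-special torus of area at most $A$. It is non-empty by (6.4). It is open by (6.2), because area depends only on the homology class. Since $[0,1]\times\{\rho>R_1\}$ is connected, it suffices to prove that $\mathcal G$ is closed.

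Let $(\tau_j,z_j)\in\mathcal G$ converge to $(\tau,z)$, with corresponding tori $T_j$. Near infinity, $\varphi_{\tau_j}$-special means $\rho$-special. So (6.3), applied on both sides, confines the $T_j$ to a compact subset of $E$. By Gromov compactness [Gr], a subsequence converges to a stable $J_{\varphi_\tau}$-holomorphic curve of arithmetic genus one through $z$. Its class is that of $T_j$ for large $j$, so it has positive area and self-intersection zero.

Now $E$ is aspherical, being a covering of a torus bundle over a punctured disc. Hence all spherical components are constant. The limit therefore covers a simple curve of genus one through $z$, of area at most $A$. This curve has self-intersection zero and $c_1=0$. It is embedded by the adjunction formula [MS]. Thus $(\tau,z)\in\mathcal G$. ∎

## §7. Proper holomorphic maps.

**Lemma (7.1).** *A proper holomorphic map $F:\bar U\to\bar U'$ is an unramified covering over the complement of a compact set.*

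**Proof.** Since $\bar U$ is Stein, $F$ is finite, of some degree $d\ge1$. The ends of the two surfaces are products $M\times\mathbb R$ and $M'\times\mathbb R$. By (3.1), the closed 3-manifolds $M,M'$ are aspherical, and their fundamental groups are torsion-free and virtually polycyclic of Hirsch length $3$.

The map $F$ induces a map $M\to M'$ of degree $d$. So the image of $\pi_1(M)$ has finite index $e$ in $\pi_1(M')$. The kernel has Hirsch length zero and is therefore trivial. The lift of this map to the corresponding $e$-fold covering of $M'$ is then a homotopy equivalence. Hence $d=e$.

Near infinity, $F$ thus lifts to a finite holomorphic map of degree one onto an unramified covering of the end of $\bar U'$. Such a map is biholomorphic. ∎

**Theorem (7.2).** *Let $U,U'$ be spaces of initial conditions of any types and with any parameters. Every proper holomorphic map $F:\bar U\to\bar U'$ satisfies $F^*\omega'=\lambda\omega$ for a non-zero constant $\lambda$. It is an unramified covering over the complement of the rational double points of $\bar U'$. If $\Gamma'=\emptyset$ and $U'$ is not of type $D_8$, then $F$ is biholomorphic.*

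**Proof.** The form $F^*\omega'$ extends holomorphically to $U$, because the singularities are rational double points. We show that it is meromorphic along $D$.

By (7.1), we can choose $E$ as in (6.5), for the surface $U'$, so that it also covers the end of $U$. On $E$ we then have two strictly plurisubharmonic functions tending to infinity. One is $\rho$, coming from $U'$. The other is the function $\psi$ of (3.2), coming from $U$. The form $\Omega$ on $E$ is a constant multiple of the pull-back of $F^*\omega'$.

Let $A,R_1$ be as in (6.5), and let $K_0$ be the maximum of $\psi$ on $\{R_1\le\rho\le R_1+1\}$. Let $z\in U$ be close to $D$. In one of finitely many charts of $S$, take the closed ball $\Delta$ about $z$ whose radius is half the distance to $D$. Lift it to $E$. If $z$ is close enough to $D$, then $\rho>R_1+1$ and $\psi>K_0+2$ on $\Delta$.

For large $\mu$, define
$$\varphi_1=\rho\ \text{ on }\{\rho\le R_1+1\},\qquad\varphi_1=\widetilde\max\bigl(\rho,\ \mu(\psi-K_0-1)\bigr)\ \text{ on }\{\rho\ge R_1\}.$$
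Next choose $R_2>\max_\Delta\rho$. For large $\mu'$, define
$$\varphi=\widetilde\max\bigl(\varphi_1,\ \mu'(\rho-R_2)\bigr)\ \text{ on }\{\rho\le R_2+2\},\qquad\varphi=\mu'(\rho-R_2)\ \text{ on }\{\rho\ge R_2+1\}.$$
The definitions agree on the overlaps. The function $\varphi$ satisfies the hypotheses of (6.5), and $dd^c\varphi=\mu\,dd^c\psi$ on $\Delta$.

Hence every interior point of $\Delta$ lies on a $\psi$-special surface, closed in $\Delta$, of area at most $A$. The constant $A$ does not depend on $z$. By (6.1)(ii) and (3.2), the coefficient of $F^*\omega'$ at $z$ is bounded by a negative power of the distance to $D$.

So $F^*\omega'/\omega$ is a rational function on $S$, regular on $U$. It is constant by (1.4), and non-zero because $F$ is finite. In particular $F$ has no ramification curve. By purity of the branch locus, it is unramified over the smooth locus of $\bar U'$. The last assertion follows from the simple connectedness in (1.4). ∎

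**Corollary (7.3).** *Every biholomorphism $F:U\to U'$ satisfies $F^*\omega'=\pm\omega$. The surfaces $U(t,a)$ and $U(t',a')$ are biholomorphic if and only if they have the same type and $a'\in\widetilde Wa$.*

**Proof.** The map $F$ descends to the contracted surfaces, so $F^*\omega'=\lambda\omega$. The isometry $F_*:Q\to Q'$ sends $\delta$ to $\pm\delta'$. Hence $\lambda=\pm1$, and $\lambda F_*$ is an isometry preserving $\delta$ and the periods. The lattice $Q/\mathbb Z\delta$ and the group $H_1(U,\mathbb Z)$ determine the type. So the types agree and $a'\in\widetilde Wa$. The converse follows from (1.1) and (1.2). ∎

## §8. The family $\mathfrak X[t,c]$.

We now apply these results to the Kuranishi family of [SU], which belongs to $P_{II}(\alpha)$ with $c=\alpha-\frac12$. Put $U_{t,c}=\mathfrak X[t,c]\setminus\mathfrak D[t,c]$. Let $\mathcal P_c=\mathfrak X[c]\setminus\mathfrak D[c]$ be the phase space, that is, the union of the $U_{t,c}$ over all $t\in\mathbb C$.

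**Theorem (8.1).**

**(i)** *$U_{t,c}$ and $U_{t',c'}$ are biholomorphic if and only if $c'\in\pm c+\mathbb Z$.*

**(ii)** *For every $k\ge1$, the manifolds $U_{t,c}\times\mathbb C^k$ and $U_{t',c'}\times\mathbb C^k$ are biholomorphic if and only if $c$ and $c'$ are both integers or both non-integers.*

**(iii)** *The threefolds $\mathcal P_c$ with $c\notin\mathbb Z$ are all biholomorphic. Two of them are isomorphic as algebraic varieties only if $c'\in\pm c+\mathbb Z$.*

**Proof.** By [SU, §5], the normalized periods of the two simple roots are $-c$ and $c+1$. Thus (i) is (7.3). The surface contains a compact curve exactly when $c\in\mathbb Z$. So (ii) follows from (i), from (5.2), and from the necessity of (4.3)(ii).

The Painlevé flow gives a biholomorphism $\mathcal P_c\simeq U_{0,c}\times\mathbb C$, which proves the first assertion of (iii). By (1.4), the ring of regular functions on $\mathcal P_c$ is $\mathbb C[t]$. An algebraic isomorphism therefore maps fibres to fibres, and (i) applies. ∎

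In particular, the $U_{0,c}$ with $c\notin\mathbb Z$ form a continuous family of Stein surfaces for which holomorphic cancellation of $\mathbb C$ fails.

**Question (8.2).** *Does Theorem (4.3) hold for $k=1$?*

We have not decided this for type $D_4$, for the two pairs of different types, or for the positive-dimensional strata with $\Gamma\ne\emptyset$ in types $D_5$, $D_6$ and $E_6$.
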